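\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\re}{{\mathbb R}}
\newcommand{\nn}{{\mathbb N}_0}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\co}{\operatorname{co}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\title{Switching systems with or without dwell time:\\
second-order computation of the maximal Lyapunov exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that discretization with step $\tau$ changes the maximal Lyapunov exponent of a continuous-time linear switching system by $O(\tau^2)$. The result holds under arbitrary switching, for mixed (discrete-continuous) systems on graphs, and for systems with mode-dependent dwell times, with a constant independent of the dwell times. The set of modes may be any bounded set, and irreducibility is not required. A quadratic estimate was previously known under a positive dwell time, with a constant that blows up as the dwell time tends to zero. For finitely many modes we give an explicit second-order upper bound that can be evaluated on the output of the invariant polytope algorithm. The order $\tau^2$ is optimal, and so is the linear dependence of this bound on the number of modes.
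\end{abstract}

\section{Introduction}

The stability of a linear switching system $\dot x=B(t)x$, $x\in\re^d$, $B(t)\in\cB$, is governed by its maximal Lyapunov exponent $\sigma$, whether or not a dwell time is imposed (see \cite{Liberzon} for background and \cite{Chesi,GC} for methods based on LMIs). One way to compute $\sigma$ is to restrict the lengths of the switching intervals to a grid of step $\tau$. The exponent $\beta(\tau)\le\sigma$ of the restricted system is the logarithm of a joint spectral radius, which the invariant polytope algorithm \cite{CGP,GP} often finds exactly. The accuracy of the method is then determined by $\sigma-\beta(\tau)$. Guglielmi, Laglia and Protasov \cite{GLP} obtained an estimate linear in $\tau$ under arbitrary switching. Chitour, Guglielmi, Protasov and Sigalotti \cite{CGPS} extended the method to mixed systems, which combine flows with weighted jumps, and through them to guaranteed dwell times. Their convergence theorem \cite[Theorem~3.15]{CGPS} states that, for a finite irreducible mixed system, an $\eps$-extremal polytope localizes $\sigma$ in a segment of length $O(\tau)+\eps$. The best later estimate known to us is due to Mejstrik and Protasov \cite{MP}. For an irreducible system with dwell time $\alpha>0$ they prove
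\begin{equation}\label{eq:MP}
\sigma-\beta(\tau)\ \le\ -\frac1\alpha\,\ln\Bigl(1-\frac{\tau^2}{8}\max_{B\in\cB}\bigl\|(B-\beta(\tau)I)^2\bigr\|\Bigr),
\end{equation}
where the norms come from an extremal multinorm of the discretization and depend on $\tau$. Their argument loses $O(\tau^2)$ at each switch. For $\alpha$ of order $\tau$ it gives the linear rate again, and this is the rate recorded in \cite{MP} for systems without dwell time.

In this paper we show that the loss is $O(\tau^2)$ per unit of time, however many switches occur. In particular, for every bounded set $\cB$, every choice of dwell times (zero included), and every $\tau>0$,
\begin{equation}\label{eq:intro}
0\ \le\ \sigma-\beta(\tau)\ \le\ C_d\,\Bigl(\sup_{B\in\cB}\|B\|\Bigr)^3\tau^2 .
\end{equation}
Here $\|\cdot\|$ is any operator norm and $C_d$ depends only on the dimension. The power of $\tau$ is optimal. The best constant $C_d$ grows at least like $d$ and at most like $d^{14}$; we do not determine its exact order.

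Instead of approximating a trajectory by one trajectory of the discretized system, as is done for reachable sets \cite{PV}, we approximate it by an average of such trajectories. This suffices because norms are convex. In Section~\ref{sec:finite} we do so for $m$ modes by rounding the cumulated time of each mode to a randomly shifted grid, a device borrowed from systematic sampling \cite{Madow}. Cancellation of errors by averaging random products of exponentials is also used in quantum simulation \cite{COS}. We obtain an explicit error term $2mL^3\tau^2$ and show that it is sharp up to an absolute factor.

Infinite sets of modes need a different rounding, which is constructed in Section~\ref{sec:bounded}. We remove the binary digits of the durations one at a time, as in \cite{LSV}, and choose the signs by a random walk with a prescribed stationary law. This idea is due to Liu, Sah and Sawhney \cite{LSS}; see also \cite{AA,AT}. They use the Gaussian law and observe that it is not stationary for any walk with steps $\pm1$. We use a band-limited density, for which this obstruction disappears, and we show that the first commutator term of the error then has mean zero.

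In Section~\ref{sec:mixed} we treat mixed systems on graphs (Theorem~\ref{th:mixed}) and shorten the segment of \cite{CGPS} to $O(\tau^2)+\eps$. Finally, in Section~\ref{sec:dwell} we prove the estimate that is uniform in the dwell times (Theorem~\ref{th:dwell}). Two auxiliary lemmas are proved in the appendix.

\section{Continuous-time systems with finitely many modes}\label{sec:finite}

\subsection{Theoretical aspects}

Throughout the paper $\nn=\{0,1,2,\dots\}$, $\rho$ is the spectral radius, $\|\cdot\|_2$ is the Euclidean norm, and $[X,Y]=XY-YX$. A norm on $\re^d$ and its operator norm are denoted by the same symbol. The letter $C$ stands for absolute constants, $C\ge1$, which may change from line to line.

Let $\cB$ be a nonempty bounded set of real $d\times d$ matrices. A \emph{product} is an expression
\begin{equation}\label{eq:prod}
\Pi=e^{t_NB_N}\cdots e^{t_1B_1},\qquad B_k\in\cB,\quad t_k\ge0,
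\end{equation}
and its \emph{duration} is $|\Pi|=t_1+\dots+t_N$. It is a \emph{$\tau$-product} if all $t_k$ belong to $\tau\nn$.

\begin{defi}\label{d:exp}
The \emph{Lyapunov exponent} is
\[
\sigma=\inf\Bigl\{\lambda\in\re\ \Big|\ \sup_\Pi e^{-\lambda|\Pi|}\|\Pi\|<\infty\Bigr\},
\]
where $\Pi$ runs over all products. The \emph{discretized exponent} $\beta(\tau)$ is defined in the same way with $\Pi$ running over the $\tau$-products.
\end{defi}

The transition matrix of a measurable switching law on $[0,T]$ is a limit of products of duration $T$, so $\sigma$ is the usual exponent (cf.\ \cite[Lemma~3.6]{CGPS}). The number $e^{\tau\beta(\tau)}$ is the joint spectral radius of $\{e^{\tau B}\mid B\in\cB\}$. Replacing each $B$ by $B-\lambda I$ multiplies $\Pi$ by $e^{-\lambda|\Pi|}$ and subtracts $\lambda$ from both exponents. We call this operation a \emph{shift}.

\begin{theorem}\label{th:finite}
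Let $\cB$ have at most $m$ elements, let $\tau,L>0$ and $\lambda\in\re$, and suppose that in some norm
\begin{equation}\label{eq:hyp}
\|e^{\tau B}\|\le e^{\lambda\tau},\qquad \|B-\lambda I\|\le L,\qquad B\in\cB .
\end{equation}
Then every product satisfies
\begin{equation}\label{eq:finite}
\|\Pi\|\le\exp\bigl(\lambda|\Pi|+2mL^2\tau^2(1+L|\Pi|)\bigr).
\end{equation}
In particular, $\beta(\tau)\le\sigma\le\lambda+2mL^3\tau^2$.
\end{theorem}

We first record a linear estimate. It follows from the interpolation argument used in \cite{MP}.

\begin{lemma}\label{l:linear}
If $\|e^{\tau B}\|\le1$, $\|B\|\le L$ and $L\tau\le1$, then $\|e^{tB}\|\le e^{\gamma t}$ for all $t\ge0$, where $\gamma=\frac47L^2\tau$.
\end{lemma}

\begin{proof}
Let $M=\max_{0\le t\le\tau}\|e^{tB}\|$. Linear interpolation between $I$ and $e^{\tau B}$ gives $\|e^{tB}\|\le1+\frac12t(\tau-t)L^2M$ on $[0,\tau]$. Hence $M\le1+M/8$, that is, $M\le8/7$. So $\|e^{tB}\|\le1+\gamma t$ on $[0,\tau]$, and submultiplicativity completes the proof.
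\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:finite}]
After a shift, $\lambda=0$. Put $\theta=L\tau$. A product can be cut into at most $1+L|\Pi|$ products of duration at most $1/L$. It is therefore enough to prove $\|\Pi\|\le e^{2m\theta^2}$ when $|\Pi|\le1/L$. If $\theta\ge1$, this follows from $\|\Pi\|\le e$. If $\theta<1$ and $m\theta\ge2/7$, it follows from Lemma~\ref{l:linear}. So we assume $m\theta<2/7$ and set $T=9/(7L)$. Then $1/L+m\tau\le T$ and $e^{\gamma T}\le e^{72/343}<5/4$.

\smallskip
{\tt Step 1}. We round one mode. Fix $B\in\cB$ and a product $\Pi$ with $|\Pi|\le T-\tau$. Write
\[
\Pi=e^{s_qB}V_q\,e^{s_{q-1}B}\cdots V_1e^{s_0B},\qquad V_j=e^{r_jD_j},\quad D_j\in\cB\setminus\{B\},\quad s_j,r_j\ge0 .
\]
Let $S_j=\sum_{i<j}s_i$ for $0\le j\le q+1$. Take $\xi$ uniformly distributed on $[0,\tau)$ and put
\[
R_j=\tau\lfloor(S_j+\xi)/\tau\rfloor,\qquad z_j=R_j-S_j-\xi+\tau/2 .
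\]
Each $z_j$ is uniformly distributed on $(-\tau/2,\tau/2]$, so $\E z_j=0$ and $\E z_j^2=\tau^2/12$. For $u\in[0,1]$, let $G(u)$ be obtained from $\Pi$ by replacing each $s_j$ with
\[
s_j+u(z_{j+1}-z_j)=(1-u)s_j+u(R_{j+1}-R_j)\ \ge0 .
\]
Then $G(0)=\Pi$, the duration of $G(u)$ is at most $|\Pi|+\tau\le T$, and in $G(1)$ all durations of the mode $B$ belong to $\tau\nn$.

\smallskip
{\tt Step 2}. We estimate $G''$. One obtains $G(u)$ from $\Pi$ by replacing each $V_j$ with $e^{-uz_jB}V_je^{uz_jB}$ and multiplying by $e^{uz_{q+1}B}$ on the left and by $e^{-uz_0B}$ on the right. Thus a differentiation in $u$ either replaces some $V_j$ by $z_j[V_j,B]$, or inserts $z_{q+1}B$ or $-z_0B$ at one end. The identity
\[
[e^{rD},B]=\int_0^re^{(r-t)D}[D,B]e^{tD}\,dt,
\]
used once and then twice together with Lemma~\ref{l:linear}, gives
\[
\|[V_j,B]\|\le w_je^{\gamma r_j},\qquad \|[[V_j,B],B]\|\le(w_j^2+4L^3r_j)e^{\gamma r_j},\qquad w_j=2L^2r_j .
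\]
Put $w_0=w_{q+1}=L$. In each term of $G''(u)$ the exponentials of $B$ recombine into those of $G(u)$. Their durations are nonnegative, so Lemma~\ref{l:linear} applies to them too. By the Leibniz rule,
\[
\|G''(u)\|\le e^{\gamma T}\Bigl[\Bigl(\sum_{j=0}^{q+1}w_j|z_j|\Bigr)^2+4L^3\sum_{j=1}^qr_jz_j^2\Bigr].
\]
Since $\E|z_iz_j|\le\tau^2/12$ and $\sum r_j\le T$, we get
\[
\E\|G''(u)\|\le\frac54\Bigl[\Bigl(\frac{32}7\Bigr)^2+\frac{36}7\Bigr]\frac{\theta^2}{12}<4\theta^2 .
\]

{\tt Step 3}. The matrix $G'(0)$ is a linear function of the $z_j$ with nonrandom coefficients, so $\E G'(0)=0$. Taylor's formula yields $\|\E G(1)-\Pi\|\le2\theta^2$. Hence $\|\Pi\|\le\|G(1)\|+2\theta^2$ for some value of $\xi$.

Now start from a product $\Pi$ of duration at most $1/L$ and round the modes one after another. Each rounding adds at most $\tau$ to the duration and leaves the durations of the other modes unchanged. After at most $m$ roundings we reach a $\tau$-product, whose norm is at most one. Therefore $\|\Pi\|\le1+2m\theta^2$.
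\end{proof}

\subsection{Sharpness of the estimate}

Let $m\ge2$ and let $v_1,\dots,v_m\in\re^{m-1}$ be the vertices of a regular simplex inscribed in the unit sphere. Thus $\sum v_i=0$ and $\langle v_i,v_j\rangle=-1/(m-1)$ for $i\ne j$. Consider the $m\times m$ matrices
\begin{equation}\label{eq:simplex}
B_i=\begin{pmatrix}0&-v_i^{T}\\ v_i&-I\end{pmatrix},\qquad i=1,\dots,m .
\end{equation}
They satisfy $\|B_i\|_2\le2$.

\begin{prop}\label{p:sharp}
The system \eqref{eq:simplex} has $\sigma=0$. Let $0<\tau\le1/m$ and $\lambda=-10^{-4}m\tau^2$. Then every product \eqref{eq:prod} with all $t_k\ge\tau$ satisfies $\|\Pi\|_2\le1.01\,e^{\lambda|\Pi|}$. In particular, $\beta(\tau)\le\lambda$, and \eqref{eq:hyp} holds in some norm with $L=3$.
\end{prop}

\begin{proof}
Write $x=(y,z)\in\re\times\re^{m-1}$. In mode $i$ we have $\dot y=-\langle v_i,z\rangle$ and $\dot z=yv_i-z$. So $\frac{d}{dt}\|x\|_2^2=-2\|z\|_2^2$ and $\sigma\le0$. The average $\bar B$ of the $B_i$ has the eigenvalue $0$, and by the Lie product formula $e^{t\bar B}$ is a limit of products of duration $t$. Hence $\sigma=0$.

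Put $\omega=\sqrt{-\lambda}\le10^{-2}$ and $k=\lfloor m/2\rfloor\ge m/3$. Consider a trajectory with $\|x(0)\|_2=1$ made of $k$ pieces, each in one mode and of length in $[\tau,2\tau)$. Its length $T$ satisfies $k\tau\le T\le1$. We claim that
\begin{equation}\label{eq:loss}
\int_0^T\|z\|_2^2\,dt\ge\omega^2T .
\end{equation}
Suppose not. Then $\int_0^T\|z\|_2\,dt\le\omega$ and $\|x\|_2^2\ge1-2\omega^2$. Moreover, there are $t_1\le T/3$ and $t_2\ge2T/3$ with $\|z(t_j)\|_2^2\le3\omega^2$. Since $y(t_1)^2\ge1-5\omega^2$ and $|\dot y|\le\|z\|_2$, we have $|y|\ge0.9$ on $[0,T]$. Integrating the equation for $z$ gives
\[
\sum_ic_iv_i=z(t_2)-z(t_1)+\int_{t_1}^{t_2}z\,dt ,
\]
where at most $k$ of the $c_i$ are nonzero and $|\sum c_i|=|\int_{t_1}^{t_2}y\,dt|\ge0.3k\tau$. The right-hand side has norm less than $5\omega$. On the other hand, by the Cauchy--Schwarz inequality,
\[
\Bigl\|\sum c_iv_i\Bigr\|_2^2=\frac{m\sum c_i^2-(\sum c_i)^2}{m-1}\ge\frac{m-k}{k(m-1)}\Bigl(\sum c_i\Bigr)^2\ge0.045\,k\tau^2\ge150\,\omega^2 .
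\]
This contradiction proves \eqref{eq:loss}, and so $\|x(T)\|_2\le e^{\lambda T}$.

A product with all $t_k\ge\tau$ splits into such groups of $k$ pieces and a remainder of duration at most one. Hence $\|\Pi\|_2\le e^{\lambda(|\Pi|-1)}\le1.01\,e^{\lambda|\Pi|}$. The norm $\|x\|=\sup e^{-\lambda|\Pi|}\|\Pi x\|_2$, with the supremum over $\tau$-products, lies between $\|x\|_2$ and $1.01\|x\|_2$. It satisfies \eqref{eq:hyp} with $L=3$.
\end{proof}

Thus the order $\tau^2$ is attained already by two modes in the plane, and the term $2mL^3\tau^2$ can be reduced by an absolute factor at most. Taking $m=\lfloor1/\tau\rfloor$, we also see that an estimate independent of both the dimension and the number of modes cannot be better than linear.

\section{Continuous-time systems with a bounded set of modes}\label{sec:bounded}

If $\cB$ is infinite, a product need not contain the same mode twice, and the rounding errors of different modes have to compensate each other. The next theorem shows that this can be arranged. With dwell times in view, we allow a part of each duration to be frozen.

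Given matrices $B_1,\dots,B_N$ and $s\in\re_+^N$, we write $F(s)=e^{s_NB_N}\cdots e^{s_1B_1}$ and $|s|=\sum s_k$.

\begin{theorem}\label{th:hull}
Let $B_1,\dots,B_N$ span a space of dimension at most $n$, and let $\|B_k\|\le L$ in some operator norm. If $a,t\in\re_+^N$ and $L|a+t|\le1$, then for every $\tau>0$
\[
\dist\Bigl(F(a+t),\ \co\{F(a+u)\mid u\in\tau\nn^N\}\Bigr)\ \le\ Cn^4L^2\tau^2 .
\]
\end{theorem}

The bound does not depend on $N$. Taking $a=0$ and cutting products as in the proof of Theorem~\ref{th:finite}, we obtain the following.

\begin{cor}\label{c:bounded}
If $\cB$ spans a space of dimension at most $n$ and satisfies \eqref{eq:hyp}, then \eqref{eq:finite} holds with $Cn^4$ in place of $2m$.
\end{cor}

The proof of Theorem~\ref{th:hull} rests on two lemmas. By Lemma~\ref{l:density} in the appendix, there is a smooth, positive, bounded, even probability density $p$ on $\re$ with finite variance such that $|p^{(j)}|\le p$ for all $j\ge0$. We fix it once and for all.

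\begin{lemma}\label{l:walk}
Let $b_1,\dots,b_N\in\re^r$ have $\ell_1$-norm at most one. There exist random vectors $Z_0,\dots,Z_N$ and random signs $\epsilon_1,\dots,\epsilon_N$ such that each $Z_k$ has density $q(z)=p(z_1)\cdots p(z_r)$, $Z_k=Z_{k-1}+\epsilon_kb_k$, and $\epsilon_k$ is uniform on $\{\pm1\}$ and independent of $(Z_{k-1}+Z_k)/2$.
\end{lemma}

\begin{proof}
Fix $b=b_k$ and let $D$ be the derivative along the vector $b/2$. The multinomial formula gives $|D^jq|\le2^{-j}q$ for all $j$. Write $1/\cosh x=\sum_jc_jx^{2j}$ and recall that $c_0=1$ and $\sum_j|c_j|x^{2j}=1/\cos x$ for $|x|<\pi/2$. The function $g=\sum_jc_jD^{2j}q$ satisfies
\[
|g-q|\le\Bigl(\frac1{\cos(1/2)}-1\Bigr)q<q ,
\]
so it is positive. By the same bounds on $D^jq$, each $D^{2j}q$ is the sum of its Taylor series in the direction $b$, and the following double series converges absolutely:
\begin{equation}\label{eq:deconv}
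\frac{g(z+b/2)+g(z-b/2)}2=\sum_{i,j\ge0}\frac{c_j}{(2i)!}D^{2i+2j}q(z)=q(z).
\end{equation}
In particular, $g$ is a probability density.

Let $Z_0$ have density $q$. Given $Z_{k-1}=z$, choose $\epsilon_k=\pm1$ with probability $g(z\pm b/2)/(2q(z))$. If $Z_{k-1}$ has density $q$, then $W=Z_{k-1}+\epsilon_kb/2$ has density $g$, and $\epsilon_k$ is uniform and independent of $W$. By \eqref{eq:deconv}, $Z_k=W+\epsilon_kb/2$ again has density $q$.
\end{proof}

The second lemma removes one binary digit from the durations.

\begin{lemma}\label{l:digit}
Let $B_1,\dots,B_N$ span a space of dimension $n\ge1$, and let $\|B_k\|\le1$. Let $s\in\re_+^N$ with $|s|\le4$, let $h>0$, and let $S$ be a set of indices such that $s_k\ge h$ for $k\in S$. There is a random vector $\eta$, with $\eta_k=\pm h$ for $k\in S$ and $\eta_k=0$ otherwise, such that
\[
\|\E F(s+\eta)-F(s)\|\le Cn^4h^2,\qquad \E\Bigl(\sum_k\eta_k\Bigr)^2\le Cn^2h^2 .
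\]
\end{lemma}

\begin{proof}
All implied constants in this proof are absolute.

\smallskip
{\tt Step 1}. Choose $E_1,\dots,E_n$ among the $B_k$ so that they span a parallelepiped of maximal $n$-dimensional volume. By Cramer's rule, $B_k=\sum_ic_{ki}E_i$ with $|c_{ki}|\le1$. Apply Lemma~\ref{l:walk} in $\re^{n+1}$, with coordinates numbered from $0$ to $n$, to
\[
b_k=\frac1{n+1}(1,c_{k1},\dots,c_{kn})\quad(k\in S),\qquad b_k=0\quad(k\notin S).
\]
Set $\eta_k=h\epsilon_k$ for $k\in S$. Then $\sum\eta_k=(n+1)h(Z_N^0-Z_0^0)$, which gives the second estimate.

Put $X_k=(n+1)h\sum_{i=1}^nZ_k^iE_i$ and $\delta=n^2h$. Then
\begin{equation}\label{eq:X}
X_k=X_{k-1}+\eta_kB_k,\qquad \E X_k=0,\qquad \E\|X_k\|^2\le C\delta^2,\qquad \E\,\eta_k[B_k,X_{k-1}]=0 .
\end{equation}
For the last equality, note that $[B_k,X_{k-1}]=[B_k,\frac12(X_{k-1}+X_k)]$ is independent of $\eta_k$, and $\E\eta_k=0$.

Let $\Phi_k$ and $\Psi_k$ be the products of the first $k$ factors of $F(s)$ and of $F(s+\eta)$. Since $|\eta_k|\le s_k$, the matrices $\Phi_k$, $\Psi_k$ and $\Phi_j\Phi_k^{-1}$ ($k\le j$) have norm at most $e^8$. For any matrix function $H$, induction on $j$ gives
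\begin{equation}\label{eq:tel}
H(X_j)\Psi_j-\Phi_jH(X_0)=\sum_{k=1}^j\Phi_j\Phi_k^{-1}R_k\Psi_{k-1},
\end{equation}
where $R_k=H(X_k)e^{(s_k+\eta_k)B_k}-e^{s_kB_k}H(X_{k-1})$. With the abbreviations $X=X_{k-1}$ and $B=B_k$,
\begin{equation}\label{eq:R}
R_k=\bigl(H(X+\eta_kB)e^{\eta_kB}-H(X)\bigr)e^{s_kB}+[H(X),e^{s_kB}] .
\end{equation}
Note also that $\|[Y,e^{s_kB}]\|\le Cs_k\|Y\|$ for every matrix $Y$.

\smallskip
{\tt Step 2}. Take $H(X)=I-X$. Then
\[
H(X+\eta_kB)e^{\eta_kB}-H(X)=\bigl((I-\eta_kB)e^{\eta_kB}-I\bigr)-X(e^{\eta_kB}-I),
\]
so $\|R_k\|\le Cs_k(h+\|X_{k-1}\|)$. Now \eqref{eq:X}, \eqref{eq:tel} and Minkowski's inequality yield
\begin{equation}\label{eq:first}
\E\|\Psi_j-\Phi_j\|^2\le C\delta^2,\qquad 0\le j\le N .
\end{equation}

{\tt Step 3}. Take $H(X)=I-X+\frac12X^2$. Then
\[
H(X+\eta_kB)=H(\eta_kB)+\Bigl(-X+\frac{\eta_k}2(XB+BX)\Bigr)+\frac12X^2 .
\]
After multiplication by $e^{\eta_kB}$ on the right, these three terms become
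\[
I+O(|\eta_k|^3),\qquad -X+\frac{\eta_k}2[B,X]+O(\eta_k^2\|X\|),\qquad \frac12X^2+O(|\eta_k|\,\|X\|^2).
\]
Hence \eqref{eq:R} gives $R_k=R_k'+R_k''$, where
\[
R_k'=\frac{\eta_k}2[B,X]e^{s_kB}-[X,e^{s_kB}],\qquad \|R_k'\|\le Cs_k\|X\|,\qquad \|R_k''\|\le Cs_k(h^2+\|X\|^2).
\]
By \eqref{eq:X}, $\E R_k'=0$. So \eqref{eq:first} and the Cauchy--Schwarz inequality give
\[
\|\E R_k'\Psi_{k-1}\|=\|\E R_k'(\Psi_{k-1}-\Phi_{k-1})\|\le Cs_k\delta^2 .
\]
Also $\|\E R_k''\Psi_{k-1}\|\le Cs_k\delta^2$. Thus for $j=N$ the right-hand side of \eqref{eq:tel} has expectation $O(\delta^2)$. On the left-hand side, $\E\,\Phi_NH(X_0)=\Phi_N+O(\delta^2)$ and
\[
\E H(X_N)\Psi_N=\E\Psi_N-\E X_N(\Psi_N-\Phi_N)+\tfrac12\E X_N^2\Psi_N=\E\Psi_N+O(\delta^2).
\]
Therefore $\E\Psi_N-\Phi_N=O(\delta^2)$, which is the first estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hull}]
We may assume that some $B_k$ is nonzero and, rescaling time, that $L=1$. For $j\ge0$ put $h_j=2^{-j}\tau$, $T_j=1+\sum_{i>j}2^{-i/2}<4$, and
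\[
K_j=\co\bigl\{F(a+u)\mid u\in h_j\nn^N,\ |a+u|\le T_j\bigr\}.
\]
Let $j\ge1$ and let $F(a+u)$ be one of the matrices generating $K_j$. Apply Lemma~\ref{l:digit} with $s=a+u$, $h=h_j$ and $S=\{k\mid u_k/h_j\text{ is odd}\}$. Then $u+\eta\in h_{j-1}\nn^N$. So $F(s+\eta)\in K_{j-1}$ unless $\sum\eta_k>2^{-j/2}$. By Chebyshev's inequality, this exceptional event has probability at most $Cn^22^jh_j^2$. On it we replace $F(s+\eta)$ by $F(a)\in K_{j-1}$; both matrices have norm at most $e^8$. The expectation of the resulting random matrix lies in $K_{j-1}$, whence
\[
\dist(F(a+u),K_{j-1})\le Cn^4h_j^2+Cn^22^jh_j^2\le Cn^42^{-j}\tau^2 .
\]
By convexity the same bound holds for every point of $K_j$. Summing over $j$, we find that every point of every $K_j$ is within $Cn^4\tau^2$ of $K_0$. Finally, rounding $t$ down to the grid $h_j\nn^N$ shows that $\dist(F(a+t),K_j)\to0$ as $j\to\infty$.
\end{proof}

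\section{Mixed systems on graphs}\label{sec:mixed}

\subsection{Theoretical aspects}

We use the setting of \cite[Section~4.2]{CGPS}. Each vertex $i$ of a finite directed multigraph carries a nonzero space of dimension at most $d$ and a bounded set $\cB_i$ of operators on it. We assume that $\cB=\bigcup_i\cB_i$ is nonempty. Each edge carries an operator $A$ between the spaces at its ends, called a \emph{jump}, with a weight $\alpha(A)>0$. The least weight is denoted by $\alpha_{\min}$, and $\alpha_{\min}=\infty$ if there are no edges. Graphs with one vertex give the mixed systems of \cite[Section~3]{CGPS}.

A product is now a composition $\Pi=\Pi_rA_r\cdots\Pi_1A_1\Pi_0$, where $A_1,\dots,A_r$ follow a path of the graph and each $\Pi_j$ is a possibly empty product \eqref{eq:prod} for the current vertex. Its duration is $\sum|\Pi_j|+\sum\alpha(A_j)$. It is a $\tau$-product if every $\Pi_j$ is. Definition~\ref{d:exp} gives $\sigma$ and $\beta(\tau)$, and $e^{\beta(\tau)}$ is the weighted joint spectral radius computed in \cite{CGPS}. A shift by $\lambda$ now also replaces each $A$ by $e^{-\lambda\alpha(A)}A$. A \emph{multinorm} is a choice of a norm at each vertex.

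Suppose that each $\cB_i$ has at most $m\le\infty$ elements and spans a space of dimension at most $n$, where $1\le n\le d^2$. With the constant of Corollary~\ref{c:bounded}, put
\[
\kappa=\min\{2m,\,Cn^4\},\qquad \ell=\sup_{B\in\cB}\rho(B-\sigma I).
\]

\begin{theorem}\label{th:mixed}
For every mixed system on a graph and every $\tau>0$, the following holds.

\textbf{a)} If a multinorm satisfies \eqref{eq:hyp} and $\|A\|\le e^{\lambda\alpha(A)}$ for all jumps, then
\[
\sigma\ \le\ \lambda+\kappa L^2\bigl(L+\alpha_{\min}^{-1}\bigr)\tau^2 .
\]

\textbf{b)} Without any further assumption,
\[
0\ \le\ \sigma-\beta(\tau)\ \le\ C\kappa\,d^6\ell^2\bigl(\ell+\alpha_{\min}^{-1}\bigr)\tau^2 .
\]
\end{theorem}

The multinorms in Item~\textbf{a)} depend on $\tau$ and $\lambda$, and they may degenerate as $\lambda$ approaches $\beta(\tau)$. Lemma~\ref{l:markov} in the appendix shows that $L$ nevertheless stays bounded. This is why no irreducibility is needed.

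\begin{proof}
\textbf{a)} A product contains $r\le|\Pi|/\alpha_{\min}$ jumps. Applying Theorem~\ref{th:finite} or Corollary~\ref{c:bounded} to $\Pi_0,\dots,\Pi_r$, we get
\[
\|\Pi\|\le\exp\bigl(\lambda|\Pi|+\kappa L^2\tau^2(r+1+L|\Pi|)\bigr),
\]
and the claim follows.

\textbf{b)} Let $\zeta$ be an eigenvalue of some $B\in\cB$. The $\tau$-products $e^{k\tau B}$ show that $\beta(\tau)\ge\operatorname{Re}\zeta$. Hence
\begin{equation}\label{eq:trivial}
0\le\sigma-\beta(\tau)\le\ell .
\end{equation}
If $16d^2\ell\tau>1$, then $\ell\le256d^4\ell^3\tau^2$ and we are done. So suppose that $16d^2\ell\tau\le1$ and $\beta(\tau)<\sigma$. Take $\lambda\in(\beta(\tau),\sigma]$ and define
\[
\|x\|_i=\sup_\Pi e^{-\lambda|\Pi|}\|\Pi x\|_2 ,
\]
where $\Pi$ runs over the $\tau$-products starting at the vertex $i$, including the identity. This is a multinorm in which $\|e^{\tau B}\|\le e^{\lambda\tau}$ and $\|A\|\le e^{\lambda\alpha(A)}$. By \eqref{eq:trivial} we have $\rho(B-\lambda I)\le2\ell$, so Lemma~\ref{l:markov} gives $\|B-\lambda I\|\le12d^2\ell$. Apply Item~\textbf{a)} with $L=12d^2\ell$ and let $\lambda$ decrease to $\beta(\tau)$.
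\end{proof}

\begin{ex}\label{ex:jump}
The term $\alpha_{\min}^{-1}$ is necessary. Let $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $0<\tau\le\min\{1,\alpha\}$. Consider one vertex with the mode $B=J-I$ and one jump of weight $\alpha$,
\[
A=\sqrt2\,e^{\tau/2}\begin{pmatrix}\sin\vartheta&\cos\vartheta\\0&0\end{pmatrix},\qquad\vartheta=\frac\pi4-\frac\tau2 .
\]
Then $\|e^{tB}\|_2=e^{-t}$ and $Ae^{tB}A=g(t-\tau/2)A$, where $g(w)=\sqrt2e^{-w}\sin(w+\pi/4)$. We have $g(0)=1$, $g'(0)=0$, and $(\ln g)''\le-1$ on $(-\pi/4,3\pi/4)$. So $|g(w)|\le e^{-w^2/2}$ on that interval, while $|g(w)|\le e^{-w/2}$ for $w\ge3\pi/4$. It follows that $\sigma=0$ and $\ell=\sqrt2$. For $t\in\tau\nn$ and $w=t-\tau/2$ we have $|w|\ge\tau/2$, hence $|g(w)|\le e^{-\tau|w|/4}$ and $\alpha+t\le4\alpha|w|/\tau$. Therefore $\beta(\tau)\le-\tau^2/(16\alpha)$.
\end{ex}

\subsection{Numerical aspects}

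Consider a mixed system in $\re^d$ with one vertex and $m<\infty$ continuous modes. As in \cite{CGPS}, a full-dimensional polytope $P=-P$ is called \emph{$\eps$-extremal} if, in the norm with unit ball $P$,
\[
\|e^{\tau B}\|_P\le e^{\lambda\tau},\qquad\|A\|_P\le e^{\lambda\alpha(A)},\qquad\text{where }\lambda=\beta(\tau)+\eps,
\]
for all modes and jumps. For such a polytope we set
\[
L(P)=\max_{B\in\cB}\|B-\lambda I\|_P,\qquad \nu(P)=\lambda+2mL(P)^2\bigl(L(P)+\alpha_{\min}^{-1}\bigr)\tau^2 .
\]
Computing $L(P)$ requires one LP problem for each pair of a mode and a vertex of $P$.

\begin{cor}\label{c:polytope}
Every $\eps$-extremal polytope satisfies $\beta(\tau)\le\sigma\le\nu(P)$. There are $K,\tau_0>0$, depending only on the system, such that for $\tau\le\tau_0$ and $0\le\eps\le1$
\[
\nu(P)-\beta(\tau)\ \le\ K\tau^2+\eps .
\]
\end{cor}

\begin{proof}
The first assertion is Item~\textbf{a)} of Theorem~\ref{th:mixed}. By \eqref{eq:trivial}, $\rho(B-\lambda I)\le2\ell+1$. Lemma~\ref{l:markov} then gives $L(P)\le6d^2(2\ell+1)$ whenever $8d^2(2\ell+1)\tau\le1$.
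\end{proof}

\begin{remark}
The upper bound used in \cite{CGPS,GLP} is the infimum $\mu(P)$ of the numbers $\mu$ such that $(B-\mu I)v$ points into $P$ for all modes $B$ and vertices $v$. That bound is only of first order. Indeed, for $\cB=\{J\}$ and $\tau=\pi/k$, $k\ge3$, the regular $2k$-gon is extremal and $\sigma=\beta(\tau)=0$, but $\mu(P)=\tan(\tau/2)$. So a different upper bound is needed to reach the second order. In a computation one can use $\min\{\mu(P),\nu(P)\}$.
\end{remark}

\section{Switching systems with arbitrary guaranteed dwell times}\label{sec:dwell}

A system with dwell times is a mixed system on a graph whose weights are the dwell times \cite[Section~5]{CGPS}. Theorem~\ref{th:mixed} therefore gives a constant that blows up as they tend to zero, as does \eqref{eq:MP}. We now remove this dependence. The difference from Example~\ref{ex:jump} is that a jump of small weight is now close to the identity.

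Let $\cB$ be a nonempty bounded set of $d\times d$ matrices spanning a space of dimension at most $n$, where $1\le n\le d^2$. Let $\alpha:\cB\to[0,\infty)$ be a bounded function. The products of the system $[\cB,\alpha]$ are the expressions \eqref{eq:prod} with $B_{k+1}\ne B_k$ and $t_k\ge\alpha(B_k)$. Its $\tau$-products are those with $t_k\in\alpha(B_k)+\tau\nn$. This is the discretization used in \cite{CGPS,MP}, and for $\alpha\equiv0$ it is that of Section~\ref{sec:finite}. We define $\sigma$, $\beta(\tau)$ and $\ell$ as before.

\begin{theorem}\label{th:dwell}
For every system $[\cB,\alpha]$ and every $\tau>0$, the following holds.

\textbf{a)} Let $\|\cdot\|_B$, $B\in\cB$, be norms on $\re^d$, uniformly equivalent to the Euclidean norm. Suppose that for some $\lambda\in\re$ and $L>0$, all $x$, all $B$, and all $B'\ne B$,
\[
\|e^{\tau B}\|_B\le e^{\lambda\tau},\qquad\|e^{\alpha(B')B'}x\|_{B'}\le e^{\lambda\alpha(B')}\|x\|_B,\qquad\|B-\lambda I\|_B\le L .
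\]
Then $\sigma\le\lambda+Cn^4L^3\tau^2$.

\textbf{b)} Without any further assumption, $0\le\sigma-\beta(\tau)\le Cn^4d^6\ell^3\tau^2$.
\end{theorem}

In any operator norm we have $|\sigma|\le\sup\|B\|$, and so $\ell\le2\sup\|B\|$. Thus Item~\textbf{b)} gives \eqref{eq:intro} with $C_d=Cd^{14}$, while Proposition~\ref{p:sharp} shows that $C_d\ge10^{-5}d$ for $d\ge2$.

We also obtain a bound for the effect of a small dwell time. Let $\tau=\sup\alpha>0$. After deleting trivial factors and merging equal neighboring modes, every $\tau$-product of $[\cB,0]$ is a product of $[\cB,\alpha]$. Hence \eqref{eq:intro}, applied to $[\cB,0]$, has the following consequence.

\begin{cor}\label{c:dwell}
We have $0\le\sigma[\cB,0]-\sigma[\cB,\alpha]\le Cd^{14}\bigl(\sup_{B\in\cB}\|B\|\bigr)^3(\sup\alpha)^2$.
\end{cor}

By Proposition~\ref{p:sharp}, the exponent $2$ is optimal here as well.

\begin{proof}[Proof of Theorem~\ref{th:dwell}]
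Steps~1--3 prove Item~\textbf{a)}. After a shift we may assume there that $\lambda=0$.

\smallskip
{\tt Step 1}. Put $\Delta=1/(4L)$. Call a mode \emph{fast} if $\alpha(B)\le\Delta$, and \emph{slow} otherwise. If $B'$ is fast and $B\ne B'$, then
\[
\|x\|_{B'}\le e^{L\Delta}\|e^{\alpha(B')B'}x\|_{B'}\le e^{1/4}\|x\|_B .
\]
So the norms of any two fast modes are equivalent with constant $e^{1/4}$. In the norm of a fast mode, every fast mode therefore has operator norm at most $e^{1/2}L<2L$.

\smallskip
{\tt Step 2}. Take a product of duration $T$ and remove its initial factor $e^{\alpha(B_1)B_1}$, which is uniformly bounded. What remains is an alternating sequence of flows $e^{tB}$, $t\ge0$, at a mode $B$, and of jumps $e^{\alpha(B')B'}$ from $B$ to the next mode $B'$. We always measure the state in the norm of the current mode, so every jump has norm at most one.

The product visits slow modes at most $T/\Delta$ times. Set aside the jumps that enter or leave a slow mode. They divide the rest into at most $2T/\Delta+1$ runs. Each run either is a flow at one slow mode or involves only fast modes. A flow can be cut at any time, and each jump inside a run lasts at most $\Delta$. So every run can be cut into windows of duration at most $2\Delta$, all but the last having duration at least $\Delta$. Altogether there are at most $3T/\Delta+1=12LT+1$ windows.

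\smallskip
{\tt Step 3}. Consider a window, and denote its successive modes by $B_1,\dots,B_N$. It has the form $F(a+t)$, with $a_1=0$, $a_k=\alpha(B_k)$ for $k\ge2$, and $2L|a+t|\le1$. For $u\in\tau\nn^N$, the hypotheses show that $F(a+u)$ has norm at most one as an operator from $\|\cdot\|_{B_1}$ to $\|\cdot\|_{B_N}$. The same is true of convex combinations of these matrices.

Either $N=1$ or all the modes of the window are fast. In both cases Theorem~\ref{th:hull} applies in the norm $\|\cdot\|_{B_N}$, with $2L$ in place of $L$. Together with Step~1 it gives
\[
\|F(a+t)x\|_{B_N}\le\|x\|_{B_1}+Cn^4L^2\tau^2\|x\|_{B_N}\le\bigl(1+e^{1/4}Cn^4L^2\tau^2\bigr)\|x\|_{B_1}.
\]
Multiplying over all windows, we bound the Euclidean norm of the product by $K\exp(Cn^4L^3\tau^2T)$, with $K$ independent of the product. This proves Item~\textbf{a)}.

\smallskip
{\tt Step 4}. We turn to Item~\textbf{b)}. The $\tau$-products $e^{(\alpha(B)+k\tau)B}$ give \eqref{eq:trivial} again. As in the proof of Theorem~\ref{th:mixed}, we may assume $16d^2\ell\tau\le1$ and $\beta(\tau)<\sigma$. Take $\lambda\in(\beta(\tau),\sigma]$ and shift by $\lambda$. The $\tau$-products are then uniformly bounded, and $\rho(B)\le2\ell$ for all modes. Define
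\[
\|x\|_B=\sup\|\Pi e^{k\tau B}x\|_2 ,
\]
where $k\in\nn$ and $\Pi$ is either empty or a $\tau$-product whose first mode differs from $B$. Since $\Pi e^{k\tau B}e^{\alpha(B)B}$ is a $\tau$-product and the matrices $e^{-\alpha(B)B}$ are uniformly bounded, these norms are uniformly equivalent to the Euclidean one. The first two inequalities in Item~\textbf{a)} hold by construction. The third holds with $L=12d^2\ell$ by Lemma~\ref{l:markov}. Undoing the shift, we get $\sigma\le\lambda+Cn^4d^6\ell^3\tau^2$, and we let $\lambda$ decrease to $\beta(\tau)$.
\end{proof}

For large dwell times the constant in \eqref{eq:MP} is smaller than ours. Our last example shows that the order $\tau^2$ cannot be improved for a fixed positive dwell time either.

\begin{ex}[Two shears]
Let $\cB$ consist of $B=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $JBJ^{-1}$, with $J$ as in Example~\ref{ex:jump}, and let $\alpha\equiv2$. The modes alternate and $J^{-1}=-J$. So a product with durations $t_k\ge2$ has the same Euclidean norm as $M(t_N)\cdots M(t_1)$, where $M(t)=e^{tB}J=\left(\begin{smallmatrix}t&-1\\1&0\end{smallmatrix}\right)$. It suffices to apply this matrix to the two vectors $x=(r_0,1)^T$ with $r_0\in\{1,2\}$. The image is $r_0\cdots r_{N-1}(r_N,1)^T$, where $r_k=t_k-1/r_{k-1}\ge1$. Put
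\[
\sigma_*=\max_{r\ge1}\frac{\ln r}{r+1/r},\qquad\varphi(r)=\sigma_*(r+1/r)-\ln r\ \ge0 .
\]
Since $\sum t_k=\sum(r_k+1/r_k)+O(1)$, we have
\begin{equation}\label{eq:shear}
\ln\|M(t_N)\cdots M(t_1)x\|_2=\sigma_*\sum_{k=1}^Nt_k-\sum_{k=1}^N\varphi(r_k)+O(1).
\end{equation}
As a function of $\ln r$, $\varphi$ has positive second derivative. So it has a unique zero $r_*>1$, and $\varphi(r)\ge c(r-r_*)^2/r$ on $[1,\infty)$. Here and below $c$ denotes positive absolute constants. Let $t_*=r_*+1/r_*>2$. Since $\rho(M(t_*))=r_*$, we get $\sigma=\sigma_*$.

Now let $\tau=(t_*-2)/(j+\frac12)$ with $j\in\nn$. In a $\tau$-product,
\[
\tau/2\le|t_k-t_*|\le|r_k-r_*|+|r_{k-1}-r_*| ,
\]
and therefore $\varphi(r_k)+\varphi(r_{k-1})\ge c\tau^2$. Moreover, $\varphi(r_k)\ge ct_k$ for large $t_k$, because $r_k\ge t_k-1$. Hence $\varphi(r_k)+\varphi(r_{k-1})\ge c\tau^2t_k$ for all $k$. By \eqref{eq:shear}, $\sigma-\beta(\tau)\ge c\tau^2$ along this sequence of steps.
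\end{ex}

\section*{Appendix}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

\begin{lemma}\label{l:density}
There is a smooth, positive, bounded, even probability density $p$ on $\re$ with finite variance such that $|p^{(j)}|\le p$ for all $j\ge0$.
\end{lemma}

\begin{proof}
Consider
\[
f(x)=\int_0^1\sinh(1-s)\cos(xs)\,ds=\frac{\cosh1-\cos x}{1+x^2}\ \ge\ \frac1{2(1+x^2)} .
\]
For $j\ge1$ put $h(s)=s^j\sinh(1-s)$. Then $|f^{(j)}(x)|\le|\int_0^1h(s)e^{ixs}ds|$. Since $h(0)=h(1)=0$, two integrations by parts give
\[
(1+x^2)\int_0^1he^{ixs}\,ds=\int_0^1(h-h'')e^{ixs}\,ds+\bigl[h'e^{ixs}\bigr]_0^1 .
\]
Here $h-h''=2js^{j-1}\cosh(1-s)-j(j-1)s^{j-2}\sinh(1-s)$. Using $\sinh(1-s)\le(1-s)\sinh1$, we get $\int_0^1|h-h''|\,ds\le2\cosh1+\sinh1$. Also $|h'(0)|\le\sinh1$ and $|h'(1)|=1$. So $(1+x^2)|f^{(j)}(x)|\le2e+1<6.5$, and $|f^{(j)}|\le13f$. By the Leibniz rule, $|(f^2)^{(j)}|\le26^jf^2$ for all $j\ge0$. A suitable multiple of $f(x/26)^2$ is the required density. Its variance is finite because it decays like $x^{-4}$.
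\end{proof}

The next lemma is an inequality of Markov--Bernstein type. Such inequalities were applied to the discretization of switching systems in \cite{PJ}. The determinant estimate in the proof is classical; see \cite{Schaffer} for a sharper one.

\begin{lemma}\label{l:markov}
Let $B$ be a $d\times d$ matrix with $\rho(B)\le\ell$, where $\ell>0$, and let $0<\tau\le1/(8d^2\ell)$. If $\|e^{\tau B}\|\le1$ in some operator norm, then $\|B\|\le6d^2\ell$ in that norm.
\end{lemma}

\begin{proof}
Put $Q=I-e^{\tau B}$. The eigenvalues $\zeta$ of $B$ have $\operatorname{Re}\zeta\le0$, so $|1-e^{\tau\zeta}|\le\tau\ell$. Let $c=1/(d\tau\ell)$ and $M=I+cQ=(1+c)I-ce^{\tau B}$. Then $|\det M|\le(1+1/d)^d<3$. Also $\|Mx\|\ge\|x\|$ for all $x$, so $\|M^{-1}\|\le1$.

Choose $e_1,\dots,e_d$ in the unit ball with maximal $|\det(e_1,\dots,e_d)|$. For $\|x\|\le1$ write $Mx=\sum y_je_j$, that is, $x=\sum y_jM^{-1}e_j$. The vectors $x$ and $M^{-1}e_j$ lie in the unit ball, so Cramer's rule gives $|y_j|\le|\det M|$. Hence $\|M\|\le3d$ and
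\[
\|Q\|\le(3d+1)/c\le4d^2\tau\ell\le1/2 .
\]
The identity $z=-\sum_{k\ge1}(1-e^z)^k/k$ holds for $|z|<\ln2$, and $\rho(\tau B)\le1/8$. Therefore $\tau B=-\sum_{k\ge1}Q^k/k$, and $\tau\|B\|\le2\ln2\,\|Q\|\le6d^2\tau\ell$.
\end{proof}

\end{document}
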